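\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathsf D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\fe}{\mathfrak e}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[Resolution of nonlinear ultrasound heating]{Sharp resolution requirements for finite element simulations of nonlinear ultrasound heating}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
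Therapeutic ultrasound travels many wavelengths before it heats its target, but the existing error analysis for nonlinear acoustics does not say how the mesh size $h$ must depend on the frequency $\omega$. We determine this dependence for the Kuznetsov and potential Westervelt equations coupled to the heat equation, in the regime where steepening, absorption and thermal feedback all have an effect of order one. The method uses Lagrange elements of any degree $\eta$ on unstructured quasi-uniform meshes of a convex polytope, with the nonlinearities cut off outside the range of the exact solution. We prove that the relative error is at most a multiple of $(\omega h)^\eta+\omega(\omega h)^{2\eta}$. A matching lower bound, up to saturation at order one, holds on every such mesh, for every freely propagating wave and for every choice of the acoustic initial values. Finally, although heating does not depend on the phase of the wave, the temperature is subject to the same restriction. For a wave packet on periodic meshes with $\omega h\to0$, it converges to the correct limit if and only if $\omega(\omega h)^{2\eta}\to0$. If this quantity tends to infinity, the computed temperature converges to the one predicted by \emph{linear} acoustics.
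\end{abstract}

\maketitle

\section{Introduction}

In treatments with high-intensity ultrasound, a wave crosses tens to hundreds of wavelengths of tissue. On its way it steepens, is absorbed, and heats the medium, which in turn changes the speed of sound. The cost of simulating this process is governed by the number of mesh points that each wavelength requires.

Careaga, D\"orich and Nikoli\'c \cite{CDN} gave the first finite element analysis of the coupled wave--heat system. They prove convergence of order $h^\eta$ for a fixed small solution by treating the damped wave equation as a parabolic one. Their constants and their admissible mesh size depend on the sound diffusivity and on Sobolev norms of the solution. As the frequency grows, the former tends to zero and the latter to infinity. The estimates in \cite{NW,HM,dWN} likewise concern a fixed solution, and those in \cite{DN} are uniform in the diffusivity but not in the frequency. To our knowledge, no frequency-explicit error bound is available for the time-dependent equations of nonlinear acoustics. In this work we prove such a bound and show that it cannot be improved.

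\subsection{The model at high frequency}
Let $\Omega\subset\R^d$, $d\in\{1,2,3\}$, be a bounded convex polytope. We choose units in which the size of $\Omega$, the speed of sound and the final time $T$ are of order one, so that the angular frequency $\omega$ is large. The velocity potential $u$ and the temperature $\theta$ vanish on $\partial\Omega$ and solve
\begin{equation}\label{model}
\left\{\begin{aligned}
&u_{tt}-q(\theta)\Delta u-\omega^{-2}b(\theta)\Delta u_t+k(\theta)(u_t^2)_t+\ell(|\nabla u|^2)_t=f,\\
&\theta_t-\kappa\Delta\theta+\nu\theta=\omega\,\alpha(\theta)u_t^2
\end{aligned}\right.
\qquad\text{in }\Omega\times(0,T).
\end{equation}
Here $q,b,k,\alpha\in C^1(\R)$, $\kappa,\nu>0$ and $\ell\in\R$. This is the system of \cite{CDN} in potential form, with a heat source proportional to the square of the pressure. The choice $\ell=1$ gives Kuznetsov's equation, and $\ell=0$ gives Westervelt's.

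The pressure, which is proportional to $u_t$, will be of size $\omega^{-1}$. At this amplitude the wave is distorted by an amount of order one while it crosses $\Omega$; see \cite{HK}. A diffusivity $\omega^{-2}b$ corresponds to an absorption coefficient of order one. The heat source changes $\theta$ by $O(\omega^{-1})$, which shifts the phase of the wave by $O(1)$. Thus none of the three effects is a small perturbation.

\subsection*{Notation}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(\Omega)$, and $\partial^j$ for any space-time derivative of order $j$. The spaces $L^p(0,T;X)$ and $L^p(0,t;X)$ are abbreviated by $L^p(X)$ and $L^p_t(X)$. The constants $c$, $C$ and those hidden in $\lesssim$ and $O(\cdot)$ never depend on $\omega$ or $h$.

\subsection{Assumptions on the exact solution}
Fix the polynomial degree $\eta\ge1$. As in \cite{CDN}, we take a smooth exact solution as given. It depends on $\omega$, and we assume that $u\in C^{2\eta+5}(\overline\Omega\times[0,T])$ and that, with $M$ independent of $\omega$,
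\begin{gather}
\|\partial^ju\|_{L^\infty(L^\infty)}\le M\omega^{j-2}\quad(1\le j\le2\eta+5),\qquad q(\theta),\,b(\theta)\ge M^{-1},\tag{A1}\label{A1}\\
\|\theta\|_{W^{1,\infty}(\Omega\times(0,T))}+\|\theta\|_{L^\infty(W^{2,4})}+\|\theta_t\|_{L^\infty(H^1)}+\omega^{1-\eta}\|\theta\|_{L^\infty(H^{\eta+1})}\le M.\tag{A2}\label{A2}
\end{gather}
Neither $M$ nor $T$ has to be small.

Let $\sigma(x)$ be the distance from $x$ to the corners ($d=2$) or edges ($d=3$) of $\Omega$, and let $\sigma=\infty$ if $d=1$. We measure the size of the wave by
\begin{equation}\label{defN}
N\coloneqq\omega^{-1}+\max_{1\le j\le2\eta+5}\omega^{2-j}\Big\|\Big(1+\frac{\omega}{(1+\omega\sigma)^2}\Big)\partial^ju\Big\|_{L^\infty(L^2)}.
\end{equation}
Since $|\{\sigma<r\}|\lesssim r^2$, assumption \eqref{A1} implies $N\lesssim1$. For a narrow beam $N$ is much smaller, and we keep track of it in order to obtain relative error bounds.

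For the lower bound we need a part of the wave that oscillates at frequency $\omega$ and propagates essentially freely. We then also assume that there are a compact set $\mathcal K$ and an open set $\mathcal O$, independent of $\omega$, with $\mathcal K\subset\mathcal O\subset\Omega\times(0,T)$ and
\begin{equation}
\|f_t\|_{L^2(\mathcal O)}\le MN,\qquad \|\nabla^{\eta+1}u_t\|_{L^2(\mathcal K)}\ge M^{-1}\omega^\eta N.\tag{A3}\label{A3}
\end{equation}

\subsection{Main results}
Let $V_h\subset H^1_0(\Omega)$ be the Lagrange space of degree $\eta$ on a quasi-uniform simplicial mesh of size $h$. We denote nodal interpolation by $I_h$ and the Ritz projection by $R_h$. Fix any $L>M$ and let
\[
\chi_\omega(s)\coloneqq\max\{-L/\omega,\min\{s,L/\omega\}\},
\]
acting componentwise on vectors. We seek $u_h(t),\theta_h(t)\in V_h$ with $\theta_h(0)=R_h\theta(0)$ and
\begin{equation}\label{scheme}
\begin{aligned}
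&\big((1+2k(\theta_h)\chi_\omega(\partial_tu_h))\,\partial_t^2u_h,\phi\big)+\big(\nabla u_h,\nabla(q(\theta_h)\phi)\big)\\
&\qquad+\omega^{-2}\big(\nabla\partial_tu_h,\nabla(b(\theta_h)\phi)\big)+2\ell\big(\chi_\omega(\nabla u_h)\cdot\nabla\partial_tu_h,\phi\big)=(f,\phi),\\
&(\partial_t\theta_h,\phi)+\kappa(\nabla\theta_h,\nabla\phi)+\nu(\theta_h,\phi)=\omega\big(\alpha(\theta_h)\chi_\omega(\partial_tu_h)^2,\phi\big)
\end{aligned}
\end{equation}
for all $\phi\in V_h$. The cutoff does not act on the exact solution. As long as it does not act on the computed one, \eqref{scheme} is the method of \cite{CDN}. The scaled acoustic error is
\[
\cE\coloneqq\omega\|\partial_t(u-u_h)\|_{L^\infty(L^2)}+\omega\|\nabla(u-u_h)\|_{L^\infty(L^2)}+\|\nabla\partial_t(u-u_h)\|_{L^2(L^2)}.
\]

\begin{theorem}[Frequency-explicit error estimate]\label{thm:upper}
Assume \eqref{A1} and \eqref{A2}. There are $\omega_0,H_0>0$ such that, for $\omega\ge\omega_0$ and $\omega h\le H_0$, problem \eqref{scheme} has a unique solution on $[0,T]$ for all initial values $u_h(0),\partial_tu_h(0)\in V_h$. If these are the nodal interpolants or the Ritz projections of $u(0)$ and $u_t(0)$, then
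\[
\cE+\omega\|\theta-\theta_h\|_{L^2(L^2)}\lesssim\big((\omega h)^\eta+\omega(\omega h)^{2\eta}\big)N .
\]
\end{theorem}

\begin{theorem}[Matching lower bound]\label{thm:lower}
Assume \eqref{A1}--\eqref{A3}. There are $\omega_0,H_0>0$ such that, for $\omega\ge\omega_0$, $\omega h\le H_0$ and every choice of $u_h(0),\partial_tu_h(0)\in V_h$,
\[
\cE\gtrsim\min\big\{1,\ (\omega h)^\eta+\omega(\omega h)^{2\eta}\big\}N .
\]
\end{theorem}

The term $\omega(\omega h)^{2\eta}$ is an accumulated phase error. Since the deposited heat does not depend on the phase, one might expect the temperature to be accurate on much coarser meshes. Our third result shows that this is false.

Take $\Omega=(0,1)^d$, $q=k=\alpha=1$, $b=2$ and $\ell=0$. Let $A\in C_c^\infty(\Omega)$ be nonzero, with $\operatorname{supp}A+te_1\subset\Omega$ for $t\in[0,T]$. For $\delta\in[0,\infty)$, let $v^\delta(t,\xi,y)$ be the solution, $2\pi$-periodic in $y$, of
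\begin{equation}\label{kdvb}
v_t+vv_y=v_{yy}+\delta\,\partial_y(-\partial_y^2)^\eta v,\qquad v(0,\xi,y)=A(\xi)\sin y .
\end{equation}
For $\delta=0$ this is Burgers' equation. We also put $v^\infty\coloneqq e^{-t}A(\xi)\sin y$, which is the profile given by linear acoustics. With $\langle\cdot\rangle$ denoting the mean in $y$, define $\Theta^\delta$ for $\delta\in[0,\infty]$ by
\[
\Theta_t-\kappa\Delta\Theta+\nu\Theta=\langle(v^\delta)^2\rangle(t,x-te_1),\qquad\Theta|_{\partial\Omega}=0,\quad\Theta(0)=0 .
\]
The exact solution is the wave packet
\begin{equation}\label{packet}
u(x,t)=\omega^{-2}(\partial_y^{-1}v^0)\big(t,x-te_1,\omega(t-x_1)\big),
\end{equation}
where $\partial_y^{-1}$ is the primitive with mean zero. The source $f$ and the temperature $\theta$, with $\theta(0)=0$, are then determined by \eqref{model}. We will see that $f=O(\omega^{-2})$, which is negligible.

\begin{theorem}[The computed temperature]\label{thm:heat}
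This solution satisfies \eqref{A1}--\eqref{A3}. Let $\widehat{\mathcal T}$ be a $\mathbb Z^d$-periodic triangulation that refines the grid of unit cubes. Use the meshes $h\widehat{\mathcal T}$ with $h^{-1}\in\mathbb N$, initial values as in Theorem~\ref{thm:upper}, and a sufficiently large $L$. There is $c_*>0$, depending only on $\widehat{\mathcal T}$ and $\eta$, such that the following hold.
\begin{enumerate}
\item[(i)] If $\omega\to\infty$, $\omega h\to0$ and $c_*\omega(\omega h)^{2\eta}\to\delta\in[0,\infty]$, then
\[
\omega\theta\to\Theta^0\quad\text{and}\quad\omega\theta_h\to\Theta^\delta\qquad\text{in }L^\infty(L^2).
\]
\item[(ii)] $\Theta^\delta\neq\Theta^0$ for every $\delta\in(0,\infty]$.
\item[(iii)] For large $\omega$ and small $\omega h$, we have $\|\omega\theta_h-\Theta^\infty\|_{L^\infty(L^2)}\lesssim\omega h+\big(\omega(\omega h)^{2\eta}\big)^{-1}$.
\end{enumerate}
\end{theorem}

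\subsection*{Discussion of the main results}
By Theorems~\ref{thm:upper} and~\ref{thm:lower}, a fixed relative accuracy requires, and is achieved with, of the order of $\omega^{1/(2\eta)}$ elements per wavelength. In three dimensions this amounts to $\omega^{4.5}$, $\omega^{3.75}$ and $\omega^{3.5}$ unknowns for $\eta=1,2,3$. Theorem~\ref{thm:heat} describes what happens with fewer. Numerical dispersion detunes the harmonics and switches the nonlinearity off, so that the method remains stable and returns a plausible but wrong temperature. By part (iii), this occurs at high frequency for every fixed large number of points per wavelength. The failure is specific to the nonlinear model; see Remark~\ref{rem:linear}.

For the linear Helmholtz equation, the term $\omega(\omega h)^{2\eta}$ is known as the pollution error. It was identified on translation-invariant meshes \cite{IB,BS,Ain}. Upper bounds on unstructured meshes and smooth domains are due to Du and Wu \cite{DW} and to Galkowski and Spence \cite{GS}, and the effect of corners was studied in \cite{CFN}. The closest nonlinear results known to us treat the time-harmonic Kerr--Helmholtz equation, which is semilinear, under a smallness condition \cite{WZ,Ver}. Problem \eqref{model} is quasilinear, generates all harmonics, and has coefficients that depend on a second unknown. Moreover, Theorem~\ref{thm:lower} uses no structure of the mesh and applies to each individual solution.

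We also point out the limits of the results. They concern the discretization in space, a fixed number of acoustic transit times, and the potential form of the equations; the pressure form of Westervelt's equation is not treated. Assumption \eqref{A1} bounds the peak pressure, including that at a focus. Finally, we do not prove that the cutoff is inactive in the whole range of Theorem~\ref{thm:upper}. This can be checked during a computation, and Remark~\ref{rem:cutoff} collects what follows for the method without cutoff.

\subsection{Organization of the rest of the paper}
Section~\ref{sec:aux} introduces the scaling and constructs a projection whose defect is small uniformly in $\omega$. Section~\ref{sec:local} gives local existence. The heat and wave subproblems are estimated in Sections~\ref{sec:heat} and~\ref{sec:wave}. Theorems~\ref{thm:upper} and~\ref{thm:lower} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:heat} in Section~\ref{sec:temp}. Two computations are deferred to the appendix.

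\section{The approach and auxiliary results}\label{sec:aux}

We compare $u_h$ with a corrected projection of $u$. This is a version of the quasi-projection of Douglas, Dupont and Wheeler \cite{DDW}, shifted so that it acts locally on the scale of a wavelength. Locality replaces the elliptic regularity that is missing on a polytope, because the points within a wavelength of an edge have total measure $O(\omega^{-2})$. Stability comes from a relative energy in the sense of Dafermos \cite{Daf}, which needs no pointwise bound on the second derivatives of $u_h$. For the lower bound we test the error equation with a corrected projection of the wave itself. This isolates the square of the best approximation error, which has a sign.

\subsection{Rescaling}
We set
\[
\eps\coloneqq\omega^{-1},\qquad H\coloneqq\omega h,\qquad\gamma\coloneqq\omega H^{2\eta},\qquad\cP\coloneqq H^\eta+\gamma,
\]
and assume throughout that $\eps$ and $H$ are sufficiently small. Note that $h=\eps H$ and $N\ge\eps$. We write
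\[
\dot v\coloneqq\eps\,\partial_tv,\qquad\D v\coloneqq\eps\nabla v,\qquad\tn{v}^2\coloneqq\|v\|^2+\|\D v\|^2,\qquad\tn{v}_w^2\coloneqq\|wv\|^2+\|w\D v\|^2
\]
for a weight $w$. Let $U\coloneqq\omega^2u$, $U_h\coloneqq\omega^2u_h$ and $E\coloneqq U-U_h$. Then $|(\eps\partial)^jU|\le M$ and $\|(\eps\partial)^jU\|\le N$ for $1\le j\le2\eta+5$, and
\[
\cE=\|\dot E\|_{L^\infty(L^2)}+\|\D E\|_{L^\infty(L^2)}+\|\D\dot E\|_{L^2(L^2)}.
\]
Let $\chi$ be the cutoff at level $L$ and put $\mu_h\coloneqq1+2\eps k(\theta_h)\chi(\dot U_h)$. The acoustic part of \eqref{scheme} becomes
\begin{equation}\label{scaled}
(\mu_h\ddot U_h,\phi)+\big(\D U_h,\D(q(\theta_h)\phi)\big)+\eps\big(\D\dot U_h,\D(b(\theta_h)\phi)\big)+2\eps\ell\big(\chi(\D U_h)\cdot\D\dot U_h,\phi\big)=(f,\phi),
\end{equation}
and the discrete heat source is $\eps\alpha(\theta_h)\chi(\dot U_h)^2$. The exact solution satisfies the same equations, with $\mu\coloneqq1+2\eps k(\theta)\dot U$ in place of $\mu_h$.

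Extend $q(\theta)$ to a Lipschitz function on $\R^{d+1}$ with the same bounds, and mollify it at scale $\eps$. The result $\bar q$ satisfies
\begin{equation}\label{qbar}
M^{-1}\le\bar q\lesssim1,\qquad|\bar q-q(\theta)|+|(\eps\partial)^j\bar q|\lesssim\eps\quad(j\ge1).
\end{equation}
At each time we define $\cA(v,\phi)\coloneqq(v,\phi)+(\bar q\,\D v,\D\phi)$, and we let $P_h$ be the $\cA$-orthogonal projection from $H^1_0(\Omega)$ onto $V_h$.

\subsection{Embeddings and local estimates}
Let $\Delta_h$ be the discrete Laplacian and $\pi_h$ the $L^2$ projection onto $V_h$. On convex polytopes with quasi-uniform meshes, for $v$ vanishing on $\partial\Omega$, $\phi\in V_h$ and $1\le j\le\eta+1$,
\begin{equation}\label{ritz}
\|v-R_hv\|\lesssim h^j\|v\|_{H^j},\qquad\|v-R_hv\|_{W^{1,4}}\lesssim h\|v\|_{W^{2,4}},\qquad\|\phi\|_{W^{1,6}}\lesssim\|\Delta_h\phi\|;
\end{equation}
see \cite[Chapters 5 and 8]{BrS}, \cite{GLRS} and \cite[Section 2]{CDN}.

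We also use two forms of superapproximation \cite{NS}. Let $K$ be an element and $v$ a polynomial of degree $\eta$, and let the subscript $K$ restrict a norm to $K$. Then
\begin{align}
\tn{gv-I_h(gv)}_K&\lesssim\|\D g\|_{L^\infty(K)}\|v\|_K&&\text{for Lipschitz }g,\label{S1}\\
\tn{gv-I_h(gv)}_K&\lesssim\eps H\,\tn{v}_K&&\text{if }\|g\|_{C^2}\lesssim1.\label{S2}
\end{align}
For \eqref{S1}, subtract a constant from $g$ and use an inverse estimate. For \eqref{S2}, apply \eqref{S1} to $v$ minus its mean and use the interpolation estimate for $g$. Both bounds hold equally with $L^\infty$ in place of $L^2$.

\begin{lemma}\label{lem:weight}
There is $c_0\in(0,1]$ with the following property. Let $w>0$ be Lipschitz with $|\D w|\le c_0w$. If $v\in V_h$ satisfies $|\cA(v,\phi)|\le B\tn{\phi}_{1/w}$ for all $\phi\in V_h$, then $\tn{v}_w\lesssim B$.
\end{lemma}

\begin{proof}
The weight varies by a bounded factor on each element. For $\phi=I_h(w^2v)$, estimate \eqref{S1} therefore gives $\tn{w^2v-\phi}_{1/w}\lesssim c_0\|wv\|$. Hence $\tn{\phi}_{1/w}\lesssim\tn{v}_w$ and $\cA(v,\phi)\ge(c-Cc_0)\tn{v}_w^2$. Now choose $c_0$ small.
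\end{proof}

\subsection{A corrected projection}
We call $V\in C^{2\eta+4}(\overline\Omega\times[0,T])$ \emph{admissible} if it vanishes on $\partial\Omega$ and the functions $V^{(i)}\coloneqq\D^{\eta+1}(\eps\partial_t)^iV$, $0\le i\le\eta+3$, satisfy at all times
\[
\|V^{(i)}\|_{L^\infty}\lesssim1,\qquad\|V^{(i)}\|\lesssim N,\qquad\|(1+\omega\sigma)^{-2}V^{(i)}\|\lesssim\eps N .
\]
By \eqref{A1} and \eqref{defN}, the functions $U$, $\dot U$ and $\zeta\dot U$ are admissible for any fixed smooth $\zeta$.

\begin{proposition}\label{prop:proj}
For each admissible $V$ there is a function $\rho=\rho[V]$ with $V-\rho\in C^2([0,T];V_h)$, which vanishes on every open time interval on which $V$ does, such that at all times
\begin{gather}
\tn{(\eps\partial_t)^i\rho}\lesssim H^\eta N,\qquad\|(\eps\partial_t)^i\rho\|_{L^\infty}\lesssim1\qquad(i=0,1,2),\label{Pa}\\
|(\ddot\rho,\phi)+(\bar q\,\D\rho,\D\phi)|\lesssim\eps\cP N\|\phi\|\qquad\text{for all }\phi\in V_h.\label{Pb}
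\end{gather}
Moreover,
\begin{equation}\label{Pc}
\tn{V-P_hV}\lesssim H^\eta N,\qquad\|V-P_hV\|\lesssim(H+\eps)H^\eta N .
\end{equation}
\end{proposition}

\begin{proof}
Let $J=\lceil\eta/2\rceil$ and $\rho_0=V-P_hV$. Define $\rho_1,\dots,\rho_J\in V_h$ by
\[
\cA(\rho_j,\phi)=(\rho_{j-1}-\ddot\rho_{j-1},\phi)\qquad\text{for all }\phi\in V_h,
\]
and set $\rho=\rho_0+\dots+\rho_J$. Telescoping gives
\begin{equation}\label{tele}
(\ddot\rho,\phi)+(\bar q\,\D\rho,\D\phi)=\cA(\rho,\phi)-(\rho-\ddot\rho,\phi)=(\ddot\rho_J-\rho_J,\phi).
\end{equation}
Below, $v_j$ stands for $(\eps\partial_t)^i\rho_j$ with any $i\le2(J-j)+2$. Correspondingly, $y_j$ stands for $(\eps\partial_t)^i(\rho_{j-1}-\ddot\rho_{j-1})$, and $y_0=0$. Differentiating the defining equations in time, we obtain
\begin{equation}\label{diffd}
\cA(v_j,\phi)=(y_j,\phi)-\sum_{l=1}^i\binom il\big(((\eps\partial_t)^l\bar q)\,\D(\eps\partial_t)^{i-l}\rho_j,\D\phi\big),\qquad\phi\in V_h.
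\end{equation}

\emph{Step 1: weighted bounds.} Apply Lemma~\ref{lem:weight} to $v_0-(1-I_h)(\eps\partial_t)^iV\in V_h$, and to $v_j\in V_h$ for $j\ge1$. Induction on $j$, and on $i$ for fixed $j$, gives
\[
\tn{v_j}_w\lesssim H^\eta\max_{l\le\eta+3}\|wV^{(l)}\|
\]
for every weight as in the lemma. Put $\Omega_s\coloneqq\{x\in\Omega:\sigma(x)>s\eps\}$. The weights $w=1$ and, if $d\ge2$, $w=(2/c_0+\omega\sigma)^{-2}$ yield, for each fixed $s$,
\begin{equation}\label{near}
\tn{v_j}\lesssim H^\eta N,\qquad\tn{v_j}_{\Omega\setminus\Omega_s}\lesssim\eps H^\eta N .
\end{equation}

Next take $w=\exp(-c_0\omega|x-x_0|)$. Each finite element function $v$ to which we applied the lemma then satisfies $\tn{v}_w\lesssim H^\eta\eps^{d/2}$. An inverse estimate and the scaled embedding $H^1(\R^d)\subset L^6(\R^d)$ give
\[
|v(x_0)|\lesssim h^{-d/6}\|wv\|_{L^6}\lesssim h^{-d/6}\eps^{-d/3}\tn{v}_w\lesssim H^{\eta-d/6}\le1 .
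\]
This proves \eqref{Pa} and the first part of \eqref{Pc}.

\emph{Step 2: the dual problem.} For integers $s\ge0$ define
\[
\|g\|_{X_s}\coloneqq\|g\|+\sum_{l\le s}\|\D^lg\|_{\Omega_s},\qquad|v|_{-s}\coloneqq\sup\{(v,g):\|g\|_{X_s}\le1\}.
\]
Given $g$ with $\|g\|_{X_s}\le1$, let $z\in H^1_0(\Omega)$ solve $\cA(z,\cdot)=(g,\cdot)$, so that $\tn{z}\lesssim1$. There is $c=c(\Omega)\in(0,1)$ such that a ball of radius $c\eps$ centered in $\Omega_{s+1}$ meets at most one facet of $\Omega$. We rescale these balls to unit size and use \eqref{qbar}. Interior regularity and regularity at a flat boundary, summed over a covering with bounded overlap, give
\[
\sum_{l\le s+2}\|\D^lz\|_{\Omega_{s+1}}\lesssim1 .
\]
In particular, $\|z\|_{X_{s+2}}\lesssim1$. The Scott--Zhang interpolant $z_h\in V_h$ satisfies
\[
\tn{z-z_h}\lesssim1,\qquad\|z-z_h\|_{\Omega_{s+2}}+H\tn{z-z_h}_{\Omega_{s+2}}\lesssim H^{1+\min\{s+1,\eta\}}.
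\]
By \eqref{qbar} and \eqref{near}, the sum in \eqref{diffd} is $O(\eps H^\eta N\tn\phi)$. Therefore
\[
(v_j,g)=\cA(v_j,z-z_h)-(y_j,z-z_h)+(y_j,z)+O(\eps H^\eta N).
\]
We split the first two terms into integrals over $\Omega_{s+2}$ and over its complement, and use \eqref{near} on the latter. This gives
\begin{equation}\label{rec1}
|v_j|_{-s}\lesssim H^{\min\{s+1,\eta\}}\big(\tn{v_j}+H\|y_j\|\big)+|y_j|_{-s-2}+\eps H^\eta N .
\end{equation}
For $j\ge1$ we may also take $\phi=v_j$ in \eqref{diffd}, which gives
\begin{equation}\label{rec2}
\tn{v_j}\lesssim|y_j|_{-1}+\eps H^\eta N .
\end{equation}

\emph{Step 3: induction.} Note that $\eps\cP=H^{2\eta}+\eps H^\eta$ and that $|\cdot|_{0}$ is equivalent to $\|\cdot\|$. We claim that
\[
\tn{v_j}\lesssim(H^{\eta+2j}+\eps\cP)N,\qquad|v_j|_{-s}\lesssim(H^{\eta+2j+s+1}+\eps\cP)N\quad(s\ge0).
\]
For $j=0$ this follows from \eqref{near} and \eqref{rec1}. For $j\ge1$, the function $y_j$ is a difference of two functions of type $v_{j-1}$. Hence the first bound follows from \eqref{rec2}, and then the second from \eqref{rec1}.

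The case $j=s=0$ completes \eqref{Pc}. Since $2J\ge\eta$, the case $j=J$ and \eqref{tele} give \eqref{Pb}.
\end{proof}

\section{Existence on a discretization-dependent time interval}\label{sec:local}

Choose $r_0\in(0,1]$ such that $b(s)\ge(2M)^{-1}$ whenever $s$ is within $r_0$ of a value of $\theta$. If $\|\theta-\theta_h\|_{L^\infty}<r_0$, then $\frac12\le\mu_h\le2$ for small $\eps$. On this open set, \eqref{scheme} is a system of ordinary differential equations for $(U_h,\dot U_h,\theta_h)$ whose right-hand side is continuous, and locally Lipschitz in the unknowns. By \eqref{ritz} and \eqref{A2}, the initial value lies in this set.

The Picard--Lindel\"of theorem provides a unique maximal solution
\[
U_h\in C^2([0,t_h^*);V_h),\qquad\theta_h\in C^1([0,t_h^*);V_h),\qquad\|\theta-\theta_h\|_{L^\infty}<r_0,
\]
with $0<t_h^*\le T$. The estimates of the next two sections hold for $t<t_h^*$. Their constants depend neither on $t_h^*$ nor on the acoustic initial values.

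\section{Estimates for the semi-discrete heat subproblem}\label{sec:heat}

A temperature error of size $\eps$ causes a phase error of size one. We therefore have to control $\theta-\theta_h$ on this scale.

\begin{lemma}\label{lem:heat}
We have
\begin{gather}
\|\theta-\theta_h\|_{L^\infty_t(W^{1,4})}+\|\partial_t(\theta-\theta_h)\|_{L^4_t(L^2)}\lesssim\eps,\label{T1}\\
\omega\|\theta-\theta_h\|_{L^2_t(L^2)}\lesssim H^\eta N+\|\dot E\|_{L^2_t(L^2)}.\label{T2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\varrho=\theta-R_h\theta$, $e^\theta=R_h\theta-\theta_h$ and $A_h=\nu-\kappa\Delta_h$. Then $e^\theta(0)=0$ and
\begin{equation}\label{heaterr}
\partial_te^\theta+A_he^\theta=\pi_h(G-\varrho_t-\nu\varrho),\qquad G\coloneqq\eps\big(\alpha(\theta)\dot U^2-\alpha(\theta_h)\chi(\dot U_h)^2\big).
\end{equation}
Here $|G|\lesssim\eps\min\{1,|\dot E|+|\theta-\theta_h|\}$. By \eqref{ritz} and \eqref{A2},
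\[
\|\varrho\|_{W^{1,4}}+\|\varrho_t\|\lesssim h\le\eps,\qquad\|\varrho\|\lesssim h^{\eta+1}\omega^{\eta-1}\le\eps H^\eta N .
\]
So the right-hand side of \eqref{heaterr} is $O(\eps)$ in $L^\infty_t(L^2)$.

The spectral theorem and \eqref{ritz} give, for $g\in V_h$,
\[
\|\nabla e^{-sA_h}g\|_{L^4}\le\|\nabla e^{-sA_h}g\|^{1/4}\|\nabla e^{-sA_h}g\|_{L^6}^{3/4}\lesssim s^{-7/8}\|g\|.
\]
Duhamel's formula now bounds the first term in \eqref{T1}. For the second we use de Simon's theorem \cite{dS}: if $S$ is a nonnegative self-adjoint operator on a Hilbert space, $y'+Sy=g$ and $y(0)=0$, then $\|y'\|_{L^4(0,t)}\le C\|g\|_{L^4(0,t)}$ with an absolute constant.

For \eqref{T2}, let $y=e^\theta+\pi_h\varrho$. It solves
\[
y_t+A_hy=A_h\pi_h\varrho+\pi_h(G-\nu\varrho),\qquad y(0)=\pi_h\varrho(0).
\]
Testing with $A_h^{-1}y$ gives $\|y\|_{L^2_t(L^2)}\lesssim\|\varrho\|_{L^\infty(L^2)}+\|G\|_{L^2_t(L^2)}$. Since $\theta-\theta_h=y+(1-\pi_h)\varrho$, the claim follows after absorbing $\eps\|\theta-\theta_h\|_{L^2_t(L^2)}$.
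\end{proof}

Because $d\le3$, estimate \eqref{T1} implies, for all $\phi\in H^1_0(\Omega)$,
\begin{equation}\label{mult}
\|\theta-\theta_h\|_{L^\infty}\lesssim\eps,\qquad\|\phi\nabla\theta_h\|\lesssim\|\phi\|+\eps\|\phi\|_{L^4}\lesssim\tn\phi .
\end{equation}

\section{Estimates for the semi-discrete wave subproblem}\label{sec:wave}

We first derive the error equation.

\begin{lemma}\label{lem:err}
For all $\phi\in V_h$,
\begin{equation}\label{erreq}
(\mu\ddot U-\mu_h\ddot U_h,\phi)+(\bar q\,\D E,\D\phi)+\eps(b(\theta_h)\D\dot E,\D\phi)=\eps\cF(\phi),
\end{equation}
where
\[
|\cF(\phi)|\lesssim\big(\|\D E\|+\omega\|\theta-\theta_h\|\big)\tn\phi+\|\D\dot E\|\big(\|\phi\|+\eps\tn\phi\big).
\]
\end{lemma}

\begin{proof}
Subtract \eqref{scaled} from its exact counterpart. The terms with $q$ give
\[
-\big(\eps^2\Delta U,(q(\theta)-q(\theta_h))\phi\big)+(q(\theta_h)\D E,\D\phi)+\eps\big(\D E,q'(\theta_h)\phi\nabla\theta_h\big).
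\]
By \eqref{qbar} and \eqref{mult}, this equals $(\bar q\,\D E,\D\phi)+O(\|\theta-\theta_h\|\|\phi\|+\eps\|\D E\|\tn\phi)$. In the same way, the terms with $b$ give
\[
\eps(b(\theta_h)\D\dot E,\D\phi)+O\big(\eps\|\theta-\theta_h\|\|\phi\|+\eps^2\|\D\dot E\|\tn\phi\big).
\]
Finally,
\[
\D U\cdot\D\dot U-\chi(\D U_h)\cdot\D\dot U_h=(\chi(\D U)-\chi(\D U_h))\cdot\D\dot U+\chi(\D U_h)\cdot\D\dot E,
\]
which is pointwise $O(|\D E|+|\D\dot E|)$.
\end{proof}

The next lemma is stated for a general comparison function, since Section~\ref{sec:temp} needs it as well. Let
\[
\cL(e,\phi)\coloneqq(\mu_h\ddot e,\phi)+(\bar q\,\D e,\D\phi)+\eps(b(\theta_h)\D\dot e,\D\phi).
\]

\begin{lemma}\label{lem:stab}
Let $Z\in C^2([0,T];V_h)$ with $|\ddot Z|\lesssim1$. Put $e=Z-U_h$ and $\fe=\|\dot e\|+\|\D e\|$. Suppose that
\begin{equation}\label{stabhyp}
\omega|\cL(e,\phi)|\lesssim(\fe+g)\tn\phi+\|\D\dot e\|\big(\|\phi\|+\eps\tn\phi\big)\qquad\text{for all }\phi\in V_h,
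\end{equation}
where $\int_0^tg^2\dd s\lesssim B^2+\int_0^t\fe^2\dd s$ for all $t$. Then
\[
\fe(t)^2+\int_0^t\|\D\dot e\|^2\dd s\lesssim\fe(0)^2+B^2 .
\]
\end{lemma}

\begin{proof}
The relative kinetic energy
\[
\Phi\coloneqq\int_0^{\dot e}s\big(1+2\eps k(\theta_h)\chi(\dot Z-s)\big)\dd s
\]
is comparable to $\dot e^2$. Since $\dot Z-\dot e=\dot U_h$ and $\chi$ is bounded and Lipschitz,
\[
|\partial_t\Phi-\omega\mu_h\ddot e\,\dot e|\lesssim\big(|\ddot Z|+\eps|\partial_t\theta_h|\big)\dot e^2\lesssim\big(1+\eps|\partial_t(\theta-\theta_h)|\big)\dot e^2 .
\]
Let $m\coloneqq\omega\|\partial_t(\theta-\theta_h)\|$, so that $\int_0^t m^4\dd s\lesssim1$ by \eqref{T1}. For every $\tau>0$,
\[
\eps\int_\Omega|\partial_t(\theta-\theta_h)|\,\dot e^2\dd x\le\eps^2m\|\dot e\|_{L^4}^2\lesssim m\|\dot e\|^{1/2}\|\D\dot e\|^{3/2}\le\tau\|\D\dot e\|^2+C_\tau m^4\|\dot e\|^2 .
\]
Now take $\phi=\dot e$ in \eqref{stabhyp}. We use $|\partial_t\bar q|\lesssim1$, the lower bound on $b(\theta_h)$, Young's inequality and the smallness of $\eps$ to find
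\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega\Big(\Phi+\frac{\bar q}2|\D e|^2\Big)\dd x+c\|\D\dot e\|^2\lesssim(1+m^4)\fe^2+g^2 .
\]
Integration in time and Gr\"onwall's inequality finish the proof.
\end{proof}

\section{Proof of the main results: Two-sided bounds for the coupled system}\label{sec:proof}

\subsection{The upper bound and existence up to the final time}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\rho=\rho[U]$, $Z=U-\rho$ and $e=Z-U_h$, so that $E=\rho+e$. By \eqref{Pa} we have $|\ddot Z|\lesssim1$. We insert the identity
\[
\mu\ddot U-\mu_h\ddot U_h=\mu_h\ddot e+(\mu-\mu_h)\ddot Z+\mu\ddot\rho
\]
into \eqref{erreq} and obtain
\begin{equation}\label{Le}
\begin{aligned}
\cL(e,\phi)={}&\eps\cF(\phi)-\big[(\ddot\rho,\phi)+(\bar q\,\D\rho,\D\phi)\big]\\
&-\big((\mu-\mu_h)\ddot Z+(\mu-1)\ddot\rho,\phi\big)-\eps(b(\theta_h)\D\dot\rho,\D\phi).
\end{aligned}
\end{equation}
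Here $|\mu-1|\lesssim\eps$ and $|\mu-\mu_h|\lesssim\eps(|\dot E|+|\theta-\theta_h|)$. By \eqref{Pa}, \eqref{Pb} and Lemma~\ref{lem:err}, hypothesis \eqref{stabhyp} holds with $g=\cP N+\omega\|\theta-\theta_h\|$. By \eqref{T2} we may take $B=\cP N$. Thus
\[
\fe(t)^2+\int_0^t\|\D\dot e\|^2\dd s\lesssim\fe(0)^2+\cP^2N^2\qquad\text{for }t<t_h^* .
\]
For any initial values, the discrete solution therefore stays bounded. By \eqref{mult} it also satisfies $\|\theta-\theta_h\|_{L^\infty}\le r_0/2$. Hence it exists on $[0,T]$.

For interpolated or projected initial values we have $\fe(0)\lesssim H^\eta N$. The error bound then follows from \eqref{Pa} and \eqref{T2}.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $\zeta\in C_c^\infty(\mathcal O)$ with $0\le\zeta\le1$ and $\zeta=1$ near $\mathcal K$.

\emph{Step 1: best approximation} (compare \cite{Gal}). Let $K$ be an element, $v$ a smooth function and $p$ a polynomial of degree $\eta$. Approximate $v$ by a polynomial $\tilde p$ of degree $\eta+1$ using the Bramble--Hilbert lemma, and apply an inverse estimate to $\tilde p-p$. This gives
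\[
H^\eta\|\D^{\eta+1}v\|_K\lesssim\|\D(v-p)\|_K+H^{\eta+1}\|\D^{\eta+2}v\|_K .
\]
We take $v=\dot U(t)$, square, sum over the elements that meet the time slice of $\mathcal K$, and integrate in time. For small $H$, assumption \eqref{A3} yields
\begin{equation}\label{best}
\int_0^T\!\!\int_\Omega\zeta\,|\D(\dot U-\psi)|^2\dd x\dd t\gtrsim H^{2\eta}N^2\qquad\text{for all }\psi\in L^2(V_h).
\end{equation}
With $\psi=\dot U_h$ and \eqref{T2}, it follows that
\begin{equation}\label{first}
H^\eta N+\omega\|\theta-\theta_h\|_{L^2(L^2)}\lesssim\cE .
\end{equation}

\emph{Step 2: testing with the wave.} Let $W=\zeta\dot U$, $\rho=\rho[W]$ and $W_h=W-\rho$. These functions vanish near $t=0$ and $t=T$. Define
\[
\cB(w,v)\coloneqq\int_0^T(\ddot w,v)+(\bar q\,\D w,\D v)\dd t .
\]
We claim that
\begin{equation}\label{claim}
|\cB(\rho,\dot E)|\le|\cB(W,\dot E)|+|\cB(W_h,\dot E)|\lesssim\eps N\cE .
\end{equation}

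Apply $\eps\partial_t$ to the exact acoustic equation and multiply by $\zeta$. Apart from the principal part, every term carries a factor $\eps$ and a derivative of $U$, except for $\zeta\dot f$, which is controlled by \eqref{A3}. The same is true of the terms produced by commuting with $\zeta$ and by replacing $q(\theta)$ with $\bar q$. Hence
\[
\|\ddot W-\D\cdot(\bar q\,\D W)\|_{L^2(L^2)}\lesssim\eps N,
\]
which bounds $\cB(W,\dot E)$.

For the second term, let $\phi=\dot W_h$. By \eqref{Pa}, we have $\tn{W_h}+\tn\phi+\|\dot\phi\|\lesssim N$ and $|\phi|\lesssim1$. Integration by parts in time gives
\[
\cB(W_h,\dot E)=-\cB(E,\phi)-\eps\int_0^T(\partial_t\bar q\,\D E,\D W_h)\dd t=-\cB(E,\phi)+O(\eps N\cE).
\]
By \eqref{erreq} and \eqref{first},
\[
\cB(E,\phi)=-\int_0^T\big((\mu-1)\ddot U-(\mu_h-1)\ddot U_h,\phi\big)\dd t+O(\eps N\cE).
\]
Let $F$ be a primitive of $2\chi$. Then
\[
(\mu-1)\ddot U-(\mu_h-1)\ddot U_h=2\eps(k(\theta)-k(\theta_h))\dot U\ddot U+\eps k(\theta_h)\,\eps\partial_t\big(F(\dot U)-F(\dot U_h)\big).
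\]
The first term contributes $O(\eps N\cE)$. In the second we integrate by parts in time. Since $F$ is Lipschitz, its contribution is at most a multiple of
\[
\eps\|\dot E\|_{L^2(L^2)}\big(\|\dot\phi\|_{L^2(L^2)}+\eps\|\phi\,\partial_t\theta_h\|_{L^2(L^2)}\big)\lesssim\eps N\cE,
\]
where we used \eqref{T1} and $\eps\le N$. This proves \eqref{claim}.

\emph{Step 3: the positive term.} Write $\dot E=\vartheta+\psi$ with $\vartheta=\dot U-P_h\dot U$ and $\psi=P_h\dot U-\dot U_h\in V_h$. By \eqref{Pc} and \eqref{first}, we have $\|\psi\|\lesssim\cE$. So \eqref{Pb} gives
\begin{equation}\label{psi}
|\cB(\rho,\psi)|\lesssim(\eps+H^{2\eta})N\cE .
\end{equation}
Since $\vartheta$ is $\cA$-orthogonal to $V_h$ and $W-\rho\in V_h$, we have
\[
\cA(\rho,\vartheta)=\cA(W,\vartheta)=\cA(\zeta\vartheta,\vartheta)+\cA\big((1-I_h)(\zeta P_h\dot U),\vartheta\big).
\]
By \eqref{S1}, \eqref{Pc} and $|\D\zeta|\lesssim\eps$, the right-hand side is at least $c\int_\Omega\zeta|\D\vartheta|^2\dd x-C\eps H^\eta N^2$. Moreover, $|(\ddot\rho-\rho,\vartheta)|\lesssim(H+\eps)H^{2\eta}N^2$ by \eqref{Pa} and \eqref{Pc}. For small $H$ and $\eps$, estimate \eqref{best} therefore gives
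\[
\cB(\rho,\vartheta)=\int_0^T\cA(\rho,\vartheta)+(\ddot\rho-\rho,\vartheta)\dd t\ge cH^{2\eta}N^2-C\eps H^\eta N^2 .
\]
Combining this with \eqref{first}, \eqref{claim} and \eqref{psi}, we arrive at $H^{2\eta}N\lesssim(\eps+H^{2\eta})\cE$. In other words, $\cE\gtrsim N\gamma/(1+\gamma)$. Together with \eqref{first}, this is the assertion.
\end{proof}

\begin{remark}[The method without cutoff]\label{rem:cutoff}
(a) The solution of the method without cutoff either coincides with that of \eqref{scheme}, and then both theorems apply to it, or one of its first derivatives exceeds $L/\omega$ somewhere. In the second case its pointwise error is at least $(L-M)/\omega$, which is of the order of the amplitude of the wave. So removing the cutoff does not relax the resolution requirement.

(b) Comparing $U_h$ with $I_hU$ and using an inverse estimate, we see that the cutoff never acts in the setting of Theorem~\ref{thm:upper} if $h^{-d/2}\cP N$ is sufficiently small.

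(c) Let $\ell=0$ and let $q$, $b$ and $k\ne0$ be constant. Then $\cF=0$ and $\bar q=q$. In Lemma~\ref{lem:stab} and \eqref{Le} we only need that $\chi$ is $1$-Lipschitz and that $|2\eps k\chi|\le\frac12$, and the damping is used only to absorb the last term of \eqref{Le}. We may thus take $L=\omega/(4|k|)$. For the Westervelt equation without cutoff, the bound $\|\dot E\|+\|\D E\|\lesssim\cP N$ therefore holds, uniformly in $b\in[0,M]$, for as long as the computed solution satisfies the nondegeneracy condition $|2k\,\partial_tu_h|\le\frac12$.
\end{remark}

\section{The computed temperature on periodic meshes}\label{sec:temp}

We now work in the setting of Theorem~\ref{thm:heat}. The mesh adds the dispersive term in \eqref{kdvb} by the same mechanism that produces the Korteweg--de Vries equation from the Fermi--Pasta--Ulam lattice \cite{SW}.

This term is skew-adjoint on every Sobolev space of periodic functions, so the usual energy estimates for the viscous Burgers equation apply unchanged. They show that $v^\delta$ exists globally, is smooth in $(t,\xi,y)$, and is bounded uniformly in $\delta$. It has mean zero and vanishes for $\xi\notin\operatorname{supp}A$. We take $L>M$ with $L>\sup_\delta\|v^\delta\|_{L^\infty}+2$.

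We need two lemmas, both proved in the appendix. The first is a form of the classical discrete dispersion relation; compare \cite{IB,Ain}.

\begin{lemma}\label{lem:bloch}
There is $c_*>0$ such that, for small $s\in\R$, there is a complex finite element function $\varphi_s=\overline{\varphi_{-s}}$ on $\widehat{\mathcal T}$ with
\[
\|\varphi_s-e^{isx_1}\|_{W^{1,\infty}(\R^d)}\lesssim|s|^{\eta+1},\qquad\int\nabla\varphi_s\cdot\nabla\psi\dd x=\Lambda(s)\int\varphi_s\psi\dd x
\]
for all compactly supported finite element functions $\psi$. Here
\[
\Lambda(s)=\Lambda(-s)=s^2+2c_*s^{2\eta+2}\big(1+O(|s|)\big).
\]
\end{lemma}

\begin{lemma}\label{lem:differ}
For $\delta\in(0,\infty]$, the functions $\langle(v^\delta)^2\rangle$ and $\langle(v^0)^2\rangle$ do not coincide on $[0,T]\times\R^d$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
Part (ii) follows from Lemma~\ref{lem:differ}, because $\Theta^\delta$ determines its heat source.

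\emph{Step 1: the exact solution.} On functions of $(t,\xi,y)=(t,x-te_1,\omega(t-x_1))$, the operator $\eps\partial_t$ acts as $\partial_y+\eps(\partial_t-\partial_{\xi_1})$, and $\D$ acts as $-e_1\partial_y+\eps\nabla_\xi$. For \eqref{packet} we thus find $\dot U=v^0+O(\eps)$ and
\[
f=2\eps(v^0_t+v^0v^0_y-v^0_{yy})+O(\eps^2)=O(\eps^2),\qquad f_t=O(\eps).
\]
This gives \eqref{A1}. Also $N$ is of order one, and \eqref{A3} holds with a small closed ball $\mathcal K$ inside the packet.

The source $\eps\dot U^2$ is compactly supported in $\Omega$, so its odd periodic extension is smooth, with derivatives of order $j$ bounded by $C\omega^{j-1}$. Duhamel's formula gains one spatial derivative in $L^\infty$. Hence $|\nabla^j\theta|\lesssim\omega^{j-2}$ for $j\ge1$ and $|\theta_t|+|\nabla\theta_t|\lesssim1$, which gives \eqref{A2}.

\emph{Step 2: discrete wave packets.} Put $\Psi_n(x)=\varphi_{-nH}(x/h)$ and $\lambda_n=\Lambda(nH)^{1/2}/H$. For fixed $n$,
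\begin{equation}\label{disp}
\Psi_n=e^{-in\omega x_1}+O(H),\quad\D\Psi_n=-ine_1\Psi_n+O(H),\quad\lambda_n^2=n^2+2\eps c_*\gamma\,n^{2\eta+2}(1+O(H)).
\end{equation}
Let $v=\sum_{0<|n|\le n_0}v_n(t,\xi)e^{iny}$ be real, with coefficients that are supported in $\operatorname{supp}A$ and bounded in $C^4$. Let $\lambda=1+O(H)$, and define
\[
Z\coloneqq\sum_n e^{in\lambda\omega t}I_h(a_n\Psi_n)\in V_h,\qquad a_n(x,t)\coloneqq\frac{v_n(t,x-te_1)}{in}.
\]
From now on, $v$ and its derivatives are evaluated at $(t,x-te_1,\omega(\lambda t-x_1))$. The constants in $O(\cdot)$ may depend on $n_0$.

By \eqref{S2}, omitting $I_h$ changes $Z$, $\dot Z$, $\ddot Z$ and their scaled gradients by $O(\eps H)$. Hence, uniformly,
\begin{equation}\label{Zv}
(\dot Z,\ \ddot Z,\ \D Z,\ \D\dot Z)=(v,\ v_y,\ -ve_1,\ -v_ye_1)+O(H+\eps).
\end{equation}
We extend $(\cdot,\cdot)$ bilinearly to complex functions. For $\phi\in V_h$, we test the eigenvalue equation of $\Psi_n$ with $I_h(a_n\phi)$ and use \eqref{S2} and \eqref{disp} to get
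\begin{align*}
(\D(a_n\Psi_n),\D\phi)&=(\D\Psi_n,\D(a_n\phi))-(2\D a_n\cdot\D\Psi_n+\eps^2\Psi_n\Delta a_n,\phi)\\
&=\big((\lambda_n^2a_n+2in\eps\,\partial_1a_n)\Psi_n,\phi\big)+O(\eps(H+\eps))\tn\phi .
\end{align*}
Furthermore,
\[
(\eps\partial_t)^2(e^{in\lambda\omega t}a_n)=e^{in\lambda\omega t}(-n^2\lambda^2a_n+2in\eps\,\partial_ta_n)+O(\eps(H+\eps)),
\]
and $in(\partial_t+\partial_1)a_n=\partial_tv_n$. We add these identities and use \eqref{Zv} for the nonlinear and damping terms. The residual
\[
\mathcal R(\phi)\coloneqq((1+2\eps\dot Z)\ddot Z-f,\phi)+(\D Z+2\eps\D\dot Z,\D\phi)
\]
then satisfies
\begin{equation}\label{res}
\omega\mathcal R(\phi)=\Big(2(v_t+vv_y-v_{yy})+\sum_n\frac{\lambda_n^2-n^2\lambda^2}{in\eps}\,v_ne^{in\lambda\omega t}\Psi_n,\ \phi\Big)+O(H+\eps)\tn\phi .
\end{equation}

\emph{Step 3: comparison.} Suppose that $|v|\le L-1$ and $\omega|\mathcal R(\phi)|\le B\tn\phi$. For small $H+\eps$ we then have $\chi(\dot Z)=\dot Z$, and $e=Z-U_h$ satisfies
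\[
\cL(e,\phi)=\mathcal R(\phi)-2\eps\big((\chi(\dot Z)-\chi(\dot U_h))\ddot Z,\phi\big).
\]
Lemma~\ref{lem:stab} and \eqref{Zv} give
\[
\|\dot U_h-v\|_{L^\infty(L^2)}\le C\big(B+\|v|_{t=0}-A\sin y\|_{L^\infty}\big)+O(H+\eps),
\]
where $C$ depends on $v$ only through $\|v_y\|_{L^\infty}$. A bound of the same form holds for $\chi(\dot U_h)^2-v^2$.

One integration by parts in $x_1$ shows that $v^2-\langle v^2\rangle=O(\eps)$ in $L^\infty(H^{-1})$. The function $\omega\theta_h$ solves the discrete heat equation with source $\chi(\dot U_h)^2$, and $\Theta^\delta$ is smooth. The standard energy estimate for that equation therefore gives
\begin{equation}\label{final}
\|\omega\theta_h-\Theta^\delta\|_{L^\infty(L^2)}\le C\big(B+\|v-v^\delta\|_{L^\infty}\big)+O(H+\eps).
\end{equation}
In the same way, $\|\omega\theta-\Theta^0\|_{L^\infty(L^2)}\lesssim\eps$.

\emph{Step 4: the case $\delta<\infty$.} Take $\lambda=1$, and let $v$ be the Fourier series of $v^\delta$ truncated at $n_0$. By \eqref{disp}, we have $(\lambda_n^2-n^2)/(in\eps)\to-2i\delta n^{2\eta+1}$. So \eqref{res} allows a choice of $B$ with
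\[
\limsup B\lesssim\big\|v_t+vv_y-v_{yy}-\delta\partial_y(-\partial_y^2)^\eta v\big\|_{L^\infty}.
\]
As $n_0\to\infty$, both this quantity and $\|v-v^\delta\|_{L^\infty}$ tend to zero, while $\|v_y\|_{L^\infty}$ stays bounded. We pass to the limit in \eqref{final} and then let $n_0\to\infty$. This proves (i) for finite $\delta$.

\emph{Step 5: large $\gamma$.} By \eqref{disp},
\[
\lambda_2^2-4\lambda_1^2=8\eps c_*\gamma\,(4^\eta-1+O(H))\gtrsim\eps\gamma .
\]
Take $\lambda=\lambda_1$ and
\[
v=v^\infty+2v_2\cos2y,\qquad v_2=v_{-2}\coloneqq-\frac{\eps e^{-2t}A^2}{\lambda_2^2-4\lambda_1^2}=O(\gamma^{-1}).
\]
We have $v^\infty_t=v^\infty_{yy}$ and $2v^\infty v^\infty_y=e^{-2t}A^2\sin2y$. In the sum in \eqref{res}, the terms with $n=\pm1$ vanish, and those with $n=\pm2$ add up to $-e^{-2t}A^2\sin2y+O(H)$. Since $\eps\le\gamma^{-1}$, we obtain $B\lesssim H+\gamma^{-1}$.

Now \eqref{final} with $\delta=\infty$ proves (iii) when $\gamma$ is large. For bounded $\gamma$, part (iii) follows from the boundedness of the heat source. Finally, (iii) contains the case $\delta=\infty$ of (i).
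\end{proof}

\begin{remark}\label{rem:linear}
For $k=0$, the profile of the exact solution is $v^\infty$, and Step 5 applies with $v_2=0$ for every $\gamma$. In the linear model, the temperature produced by the wave packet thus converges to the correct limit as soon as $\omega\to\infty$ and $\omega h\to0$, even when the pressure has an error of order one.
\end{remark}

\appendix
\section{Postponed proofs}

\begin{proof}[Proof of Lemma~\ref{lem:bloch}]
In this proof all norms are taken over the unit cube, $I$ denotes interpolation on $\widehat{\mathcal T}$, and $g=e^{isx_1}$. Consider the finite element functions with $\varphi(x+z)=e^{isz_1}\varphi(x)$ for all $z\in\mathbb Z^d$. They have the form $\varphi=I((a+\psi)g)$, where $a\in\mathbb C$ and $\psi$ is a periodic finite element function with mean zero.

Let $\varphi_s$ minimize $\|\nabla\varphi\|^2/\|\varphi\|^2$ in this space, and let $\Lambda(s)$ be the minimum. The Euler--Lagrange equation, tested with the quasi-periodic sum of the translates of a compactly supported function, is the stated eigenvalue equation. Complex conjugation gives the symmetry in $s$.

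If $a=0$, the quotient is bounded below for small $s$ by Poincar\'e's inequality, whereas for $\varphi=Ig$ it is $O(s^2)$. So we may normalize $a=1$. The function $p=(1-I)x_1^{\eta+1}/(\eta+1)!$ is periodic, because $I$ reproduces polynomials of degree $\eta$. Taylor expansion of $g$ gives, in $W^{1,\infty}$ of the unit cube,
\[
\varphi-g=\psi-(is)^{\eta+1}p+O\big(|s|\,\|\nabla\psi\|+|s|^{\eta+2}\big).
\]
Since $-\Delta g=s^2g$, the form $\|\nabla\varphi\|^2-s^2\|\varphi\|^2$ does not change when $\varphi$ is replaced by $\varphi-g$. Hence
\[
\|\nabla\varphi\|^2-s^2\|\varphi\|^2=\|\nabla(\psi-(is)^{\eta+1}p)\|^2+O(|s|)\big(\|\nabla\psi\|^2+s^{2\eta+2}\big),
\]
while $\|\varphi\|=1+O(|s|+\|\nabla\psi\|)$.

Comparison with $\psi=0$ shows that the minimizer satisfies $\|\nabla\psi\|\lesssim|s|^{\eta+1}$. This gives the bound on $\varphi_s-g$. It also gives the expansion of $\Lambda$, with $2c_*=\min_\psi\|\nabla(p-\psi)\|^2$. This number is positive, because $p$ has degree $\eta+1$ on each element.
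\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:differ}]
Fix $\xi$ with $A=A(\xi)\neq0$, and let first $\delta<\infty$. Replacing $y$ by $y-\delta t$ does not change $\langle v^2\rangle$. After this shift, the Fourier coefficients of $v=v^\delta$ solve
\[
v_n'=(-n^2+id_n)v_n-\frac{in}2\sum_jv_jv_{n-j},\qquad d_n=\delta(n^{2\eta+1}-n),
\]
and the energy identity reads
\begin{equation}\label{energy}
\frac{\mathrm d}{\mathrm dt}\langle v^2\rangle+2\langle v^2\rangle=-4\sum_{n\ge2}(n^2-1)|v_n|^2 .
\end{equation}

The $l$th time derivative of $v$ at $t=0$ is a trigonometric polynomial of degree at most $l+1$. So the part of $v$ with $|n|\ge l+1$ is $O(t^l)$ in every Sobolev norm. Since $d_1=0$, the equations give first $v_2-v_2^0=O(t^2)$, and then $v_1-v_1^0=O(t^3)$ and $v_3-v_3^0=O(t^3)$.

The forcing $-i\sum_jv_jv_{2-j}$ of the second mode is therefore $ig(t)+O(t^3)$, where $g=-\sum_jv^0_jv^0_{2-j}$. The function $g$ is real, because $v^0$ is odd in $y$, and $g(0)=A^2/4$. It follows that
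\[
v_2(t)=i\int_0^te^{(-4+id_2)(t-s)}g(s)\dd s+O(t^4),
\]
and so
\[
|v_2|^2-|v_2^0|^2=-\frac{A^4}{16}\int_0^t\!\!\int_0^t\big(1-\cos d_2(s-s')\big)\dd s\dd s'+O(t^5)=-\frac{A^4d_2^2}{192}\,t^4+O(t^5).
\]
The contribution of the modes $n\ge3$ to \eqref{energy} differs from its value for $\delta=0$ by $O(t^5)$. For $0<\delta<\infty$, we conclude that $\langle(v^\delta)^2\rangle>\langle(v^0)^2\rangle$ for small $t>0$.

For $v^\infty$ the left-hand side of \eqref{energy} vanishes. For $v^0$ it is negative for small $t>0$, because $v^0_2=iA^2t/4+O(t^2)$. This settles the case $\delta=\infty$.
\end{proof}

\end{document}
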